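# Global Stability of Diluted Magnetic Semiconductor Ferromagnetism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the uniform ferromagnet is the ground state of the coarse-grained, parabolic-band model of (III,Mn)V semiconductors with classical moments whenever the carrier spin splitting is at least 3/2 of the Fermi energy. It is unique up to a global rotation. The energy of every other spin texture, of any amplitude and wavelength, lies between two explicit multiples of one ferromagnetic Heisenberg functional. The proof uses a trace inequality which replaces the quadratic expansion of spin-wave theory by a bound valid to all orders. We also bound the ground-state energy and short-range order for quantum moments.

*Introduction.* Carrier-mediated ferromagnetism in (III,Mn)V semiconductors [1] is commonly described by coupling holes of density $c^*$ to a coarse-grained density $c$ of Mn spins $S$. König, Lin, and MacDonald (KLM) [2] expanded this model to quadratic order about the uniformly magnetized state. When the carrier spin splitting $\Delta$ exceeds the Fermi energy $\epsilon_F$, their spin-wave dispersion corresponds to the stiffness

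$$\rho=\frac{\hbar^2c^*}{4m^*}\left(1-\frac{4\epsilon_F}{5\Delta}\right).\tag{1}$$

Later work included realistic valence bands [3], derived limits on the Curie temperature [4], and showed that disorder can destabilize the collinear state [5].

A spin-wave expansion tests only small fluctuations, and it can miss the ground state. In the two-dimensional version of the same model with partially polarized carriers, a noncoplanar texture lies below the ferromagnet [6]. In three dimensions, the Berezin–Li–Yau argument [7] excludes lower-energy textures at $\Delta=\infty$. There are also lattice results for Ising-like variables at strong coupling [8]. To our knowledge, no such result exists for the three-dimensional continuum model at finite $\Delta$. The question is a special case of the open Lieb–Thirring conjecture [9].

Here we settle it for $\Delta\ge\frac32\epsilon_F$, a range which contains the parameters used by KLM. We show that the energy density $E[\vec n]$ of any field $\vec n(\vec r)$ of Mn spin directions satisfies

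$$\frac{c^*\epsilon_F}{9}\left(1-\frac{10\epsilon_F}{7\Delta}\right)\mathcal D[\vec n]\;\le\;E[\vec n]-E_0\;\le\;c^*\left(2\epsilon_F+\frac\Delta2\right)\mathcal D[\vec n],\tag{2}$$

where $E_0$ belongs to the uniform state and

$$\mathcal D[\vec n]=\sum_{\vec q}\frac{q^2}{k_F^2+q^2}\,|\vec n_{\vec q}|^2 .$$

Thus no spiral, domain pattern, skyrmion crystal, or hedgehog lattice can compete with the ferromagnet in this range.

*Hamiltonian and energy functional.* We take the KLM model at zero field, with $\vec S(\vec r)=cS\,\vec n(\vec r)$ and $|\vec n|=1$. Quantum spins are restored in the last section. We use units $k_F=\epsilon_F=1$, where $k_F^3=6\pi^2c^*$ and $\epsilon_F=\hbar^2k_F^2/2m^*$. Measuring energies from the bottom of the majority band, the carrier Hamiltonian is

$$H_{\vec n}=-\nabla^2+\frac\Delta2\,(1+\vec n\cdot\vec\sigma),\qquad \Delta=cJ_{pd}S>1.\tag{3}$$

The texture $\vec n=\sum_{\vec q}\vec n_{\vec q}e^{i\vec q\cdot\vec r}$ is periodic with an arbitrary period and need not be continuous. With an overbar denoting the spatial average,

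$$\mathcal D[\vec n]=\overline{\int d^3r'\,\frac{e^{-|\vec r-\vec r'|}}{4\pi|\vec r-\vec r'|}\,\big[1-\vec n(\vec r)\cdot\vec n(\vec r')\big]}\,.\tag{4}$$

This is the energy of a Heisenberg ferromagnet with exchange range $1/k_F$. It vanishes only for constant $\vec n$.

$E[\vec n]$ is the lowest energy per volume of fermions of density $c^*$ in the Hamiltonian (3). On a unit cell of volume $V$ with Bloch phase $\theta$, the spectrum is discrete. Writing $a_\pm=\max(\pm a,0)$ and using $\epsilon_F$ as a Lagrange multiplier, we have

$$E[\vec n]\ge c^*-\frac1V\big\langle {\rm Tr}\,(H_{\vec n}-1)_-\big\rangle_\theta .\tag{5}$$

Equality holds for constant $\vec n$, where

$$E_0=c^*-\int\!\frac{d^3k}{(2\pi)^3}\,(\xi_k)_-=\frac35c^*,\qquad \xi_k=k^2-1 .$$

Time reversal maps $(\vec n,\theta)$ to $(-\vec n,-\theta)$. The right side of Eq. (5) is therefore even in $\vec n$.

*Trace inequality.* We bound the energies of $\vec n$ and $-\vec n$ together, using two ideas from earlier work. We write the energy as a weighted sum of squared matrix elements of the Fermi projection, as in Ref. [10]. We take these matrix elements between two different eigenbases, as Nussbaum and Szkoła did in quantum hypothesis testing [11].

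Fix $\theta$ and let $U=\vec n\cdot\vec\sigma$, so that $U^2=1$. Let $A=-\nabla^2-1$ have orthonormal eigenfunctions $\phi_i$ and eigenvalues $a_i\ge-1$. Then $B=UAU$ has eigenfunctions $\psi_j=U\phi_j$ and eigenvalues $b_j=a_j$. We add an auxiliary two-valued index and define

$$\mathcal H=A\pi_1+B\pi_2+\frac\Delta2(1-\eta),\qquad 
\pi_{1,2}=\frac12\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix},\quad \eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

Since $\eta\pi_1\eta=\pi_2$, the unitary $R=\pi_1+U\pi_2$ gives

$$R\mathcal HR=A+\frac\Delta2(1-U\eta)=(H_{-\vec n}-1)\oplus(H_{\vec n}-1).\tag{6}$$

Next we introduce the $2\times2$ matrices

$$M(a)=a_+\pi_1+\tfrac12{\rm diag}(a_-,\Delta-a_-),\qquad N(b)=b_+\pi_2+\tfrac12{\rm diag}(b_-,\Delta-b_-),$$

$$L(a,b)=\begin{pmatrix}a_-+b_-&\frac12(a_--b_-)\\[2pt] \frac12(a_--b_-)&0\end{pmatrix}.$$

The first two are positive semidefinite because $\Delta>1$. Direct addition gives $\mathcal H=M(A)+N(B)-L(A,B)$. There is no ordering ambiguity, since $L$ is a function of $a$ plus a function of $b$.

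Let $\Gamma$ be the finite-rank projection onto the negative spectrum of $\mathcal H$. Define the $2\times2$ matrices $g_{ij}=\langle\phi_i|\Gamma|\psi_j\rangle$ and the numbers $u_{ij}=\langle\phi_i|\psi_j\rangle$. We use $\Gamma=\Gamma^2$ in the terms $M$ and $N$, and insert a complete set of states in the term $L$. This yields the identity

$$-{\rm Tr}\,\mathcal H_-=\sum_{ij}\Big\{{\rm tr}\,g_{ij}^\dagger M(a_i)g_{ij}+{\rm tr}\,g_{ij}N(b_j)g_{ij}^\dagger-{\rm Re}\big[u_{ij}^*\,{\rm tr}\,L(a_i,b_j)g_{ij}\big]\Big\}.\tag{7}$$

The first two sums have nonnegative terms. They are finite because the range of $\Gamma$ lies in the domain of $\mathcal H$. The third converges absolutely by the Schwarz inequality.

We now minimize each term over all complex matrices $g$. Dropping the indices, set

$$\tau=|a_--b_-|\le1,\qquad h=\begin{cases}|ab|/(|a|+|b|),&ab<0,\\0,&\text{otherwise},\end{cases}$$

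$$w=\frac f2-G,\qquad f=\frac{\Delta h}{\Delta+\tau+h},\qquad G=\frac{\tau^2}{8}\left(\frac1{\Delta+\tau}+\frac1{\Delta-\tau}\right).\tag{8}$$

We claim that each term of Eq. (7) is at least $|u|^2[w-\frac12(a_-+b_-)]$. There are three cases.

i) If $a,b\ge0$, then $L=0$ and $w=0$, and the term is nonnegative.

ii) If $a,b<0$, then $M$ and $N$ are diagonal and the entries of $g$ decouple. The entry $g_{11}$ has weight $\frac12(a_-+b_-)$, the off-diagonal entries have weights $\frac12(\Delta\pm\tau)$, and $g_{22}$ has no linear term. Completing the squares gives the minimum $-|u|^2[\frac12(a_-+b_-)+G]$.

iii) If $a=-\tau<0\le b$, the rows of $g$ decouple. A row $y$ contributes

$$\tfrac12yKy^\dagger-{\rm Re}(u^*\,l\cdot y)\ge-\tfrac12|u|^2\,lK^{-1}l^T,$$

where, for the first and second row respectively,

$$K_1=\begin{pmatrix}\tau+b&-b\\-b&\Delta+\tau+b\end{pmatrix},\quad l_1=(\tau,\tfrac\tau2),\qquad
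K_2=\begin{pmatrix}\Delta-\tau+b&-b\\-b&2\Delta-\tau+b\end{pmatrix},\quad l_2=(\tfrac\tau2,0).$$

We have $\det K_1=(\tau+b)(\Delta+\tau+h)$ and $K_2\ge\Delta-\tau$. Hence

$$l_1K_1^{-1}l_1^T=\tau-f+\frac{\tau^2}{4(\Delta+\tau+h)},\qquad l_2K_2^{-1}l_2^T\le\frac{\tau^2}{4(\Delta-\tau)} .$$

The sum is at most $\tau-f+2G$, as required. For $b<0\le a$ the same calculation applies to the columns, with the signs of the off-diagonal entries of $K$ and $L$ reversed.

Since $\sum_i|u_{ij}|^2=\sum_j|u_{ij}|^2=1$, we have proved

$$-{\rm Tr}\,(H_{\vec n}-1)_--{\rm Tr}\,(H_{-\vec n}-1)_-\ \ge\ -{\rm Tr}\,A_-+\sum_{ij}|u_{ij}|^2\,w(a_i,b_j).\tag{9}$$

Now take the $\phi_i$ to be plane waves times spin states. For momenta which differ by $\vec q$, the spin sum of $|u_{ij}|^2$ is $2|\vec n_{\vec q}|^2$. Averaging over $\theta$ and using Eq. (5), we obtain

$$E[\vec n]-E_0\ge c^*\sum_{\vec q}\langle w\rangle_q\,|\vec n_{\vec q}|^2,\qquad 
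\langle F\rangle_q\equiv\frac3{4\pi}\int d^3k\,F(\xi_k,\xi_{|\vec k+\vec q|}).\tag{10}$$

This holds for every texture and every $\Delta>1$. Although the right side is quadratic in $\vec n$, no expansion has been made.

*Exchange kernel.* It remains to determine the sign of $\langle w\rangle_q$. Let $F(a,b)$ be symmetric and vanish for $a,b\ge0$. In bipolar coordinates,

$$q\langle F\rangle_q=3\iint kk'\,F\,dk\,dk',$$

taken over $0<k<k'$ and $k'-k\le q\le k+k'$. We differentiate with respect to $q$ and substitute $k\to-k$ on the boundary $k+k'=q$. For $q<2$ this gives

$$\frac d{dq}\big(q\langle F\rangle_q\big)=3\int_{-q/2}^1dk\;k(k+q)\,F\big(k^2-1,(k+q)^2-1\big).\tag{11}$$

For $k<1-q$ we have $\tau=q(2k+q)$ and $h=0$. For $k>1-q$ we have $\tau=1-k^2$. The moments of $\tau$ are thus integrals of polynomials:

$$\langle\tau^2\rangle_q=\frac45q^2-\frac12q^3+\frac1{20}q^5-\frac3{1120}q^7,$$

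$$\langle\tau^4\rangle_q=\frac{48}{35}q^4-\frac{12}5q^5+\frac85q^6-\frac37q^7+\frac1{60}q^9-\frac3{6160}q^{11}.\tag{12}$$

For all $q$, the inequality $\tau^j\le a_-^j+b_-^j$ gives

$$\langle\tau^2\rangle_q\le\frac{16}{35},\qquad\langle\tau^4\rangle_q\le\frac{256}{1155}.\tag{13}$$

As a check, Eq. (12) reaches these values at $q=2$, where the two Fermi spheres cease to overlap.

For the moments of $h$, put $k=1-qt$, $s=1-t$, and $y=q(s-t)$, with $0\le t\le1$. Then

$$\tau=qt(2-qt),\qquad b=qs(2+qs),\qquad \tau+b=q(2+y),$$

$$k(k+q)=1+y-q^2ts,\qquad h=q\,ts\left(2-\frac{q^2ts}{2+y}\right).$$

We use

$$\frac{k(k+q)}{2+y}\le\frac{1+y}{2+y}\le\frac12+\frac y4 .$$

Terms odd in $y$ integrate to zero, while $\int ts\,dt=\frac16$ and $\int t^2s^2dt=\frac1{30}$. Equation (11) therefore gives $d(q\langle h\rangle_q)/dq\ge q^2-q^4/4$.

Similarly, $h(\tau+h)=\tau^2b(\tau+2b)/(\tau+b)^2$ and $k(k+q)\le(\tau+b)^2/4q^2$. Hence

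$$\frac d{dq}\big(q\langle h(\tau+h)\rangle_q\big)\le\frac3{4q}\int_0^1dt\,\tau^2b(\tau+2b)=3q^3\left(\frac7{15}-\frac q6+\frac{q^2}{42}-\frac{q^4}{5040}\right).$$

Dropping the last term and integrating both bounds, we find for $q<2$

$$\langle h\rangle_q\ge q^2p,\qquad \tfrac23\langle h(\tau+h)\rangle_q\le q^2r,\tag{14}$$

where

$$p=\frac13-\frac{q^2}{20},\qquad r=\frac{7q}{30}-\frac{q^2}{15}+\frac{q^3}{126}.$$

*Ground state.* We prove Eq. (2) in three steps.

i) We first show that at $\Delta=\frac32$

$$6\langle G\rangle_q\le\lambda(q)\le\frac{20}7\langle f\rangle_q ,\tag{15}$$

where $\lambda(q)=q^2\ell(q)$ with $\ell=0.89-0.4q$ for $q\le\frac75$, and $\lambda(q)=\lambda(\frac75)=0.6468$ for larger $q$.

Since $\tau\le1$, we have

$$6G=\frac{\tau^2}{1-\frac49\tau^2}\le\tau^2+\frac45\tau^4 .$$

For $q\le\frac75$, write the average of the right side as $q^2\nu$, and expand Eq. (12) in $z=q-1$:

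$$\begin{aligned}\nu={}&0.4746-0.4336z-0.0222z^2+0.2286z^3-0.0301z^4\\&-0.1146z^5+0.0606z^6-0.0007z^7-0.0035z^8-0.0004z^9 .\end{aligned}$$

The rational coefficients have been rounded, with a total error below $0.0005$ for $|z|\le1$.

For $-1\le z\le0$, the terms of degree three and higher have a nonpositive sum, because $0.2286>0.1146+0.0606+0.0007+0.0004$. Therefore

$$\ell-\nu\ge0.0149+0.0336z+0.0222z^2,$$

which is positive because its discriminant is negative. For $0\le z\le0.4$, the terms of degree four and higher have a nonpositive sum, so $\ell-\nu\ge0.0149-0.2286z^3>0$. For $q\ge\frac75$, Eq. (13) gives $6\langle G\rangle_q\le3664/5775<0.635$. This proves the left half of Eq. (15).

For the right half, the Schwarz inequality and Eq. (14) give

$$\langle f\rangle_q\ge\frac{\langle h\rangle_q^2}{\langle h\rangle_q+\frac23\langle h(\tau+h)\rangle_q}\ge\frac{q^2p^2}{p+r}.$$

We then use the exact identity

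$$1200\left[3p^2-\tfrac{21}{20}(p+r)\ell\right]=13\,(q^2-2.6q+1.2)^2+(9.35-0.1q)q^2-12.54q+7.48 .$$

It is positive for $q\le\frac75$, since $12.54^2<4\times9.2\times7.48$. Thus $\langle f\rangle_q\ge\frac7{20}\lambda(q)$ in this range.

For larger $q$, note that $\langle f\rangle_q$ is twice the contribution from $k<1$. There $f$ is nondecreasing in $\xi_{|\vec k+\vec q|}$, which increases with $q$ once $q\ge1$. So $\langle f\rangle_q$ is nondecreasing for $q\ge1$, and Eq. (15) follows.

ii) By Eq. (8), $f$ increases with $\Delta$, while $\Delta G$ decreases. For all $\Delta\ge\frac32$, Eq. (15) therefore implies

$$\langle w\rangle_q\ge\left(\frac7{40}-\frac1{4\Delta}\right)\lambda(q)\ge\frac19\left(1-\frac{10}{7\Delta}\right)\frac{q^2}{1+q^2}.\tag{16}$$

The last step uses $\lambda\ge0.64\,q^2/(1+q^2)$. This is clear for $q\ge\frac75$. For smaller $q$ it follows by bounding the two factors of $\ell\,(1+q^2)$ separately on $[0,0.6]$, $[0.6,1]$, and $[1,1.4]$. Equations (10) and (16) prove the lower bound in Eq. (2). In particular, $E[\vec n]>E_0$ unless $\vec n$ is constant.

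iii) For the upper bound we use a trial state. Let $\vec m=(1-\nabla^2)^{-1}\vec n$. This is a weighted average of unit vectors, so $X=\frac12(1-\vec m\cdot\vec\sigma)$ satisfies $0\le X\le1$. Let $\Pi$ project onto momenta $k<k_1$ for both spins. Then $X\Pi X$ is an admissible one-particle density matrix.

Its density is $c_1(1+\overline{m^2})/2$, where $c_1=k_1^3/6\pi^2$. We set this equal to $c^*$, so that $c_1\le2c^*$. The energy density of the trial state is

$$\frac35c^*k_1^2+c_1\left(\frac12\overline{|\nabla\vec m|^2}+\frac\Delta4\overline{|\vec n-\vec m|^2}\right).$$

By convexity,

$$k_1^2=\left[\frac2{1+\overline{m^2}}\right]^{2/3}\le1+\frac35\big(1-\overline{m^2}\big).$$

Since $\vec m_{\vec q}=\vec n_{\vec q}/(1+q^2)$, each of $\frac12(1-\overline{m^2})$, $\overline{|\nabla\vec m|^2}$, and $\overline{|\vec n-\vec m|^2}$ is at most $\mathcal D$. Hence $E-E_0\le c^*(\frac{43}{25}+\frac\Delta2)\mathcal D$, which completes the proof of Eq. (2).

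The lower bound also holds for an arbitrary texture in a finite cube with hard walls, with $\mathcal D$ evaluated on its periodic continuation. Functions which vanish on the walls satisfy every Bloch condition, so the walls can only raise the eigenvalues in Eq. (5).

*Comparison to spin-wave theory.* The KLM action assigns the energy $\frac12\rho\,\overline{|\nabla\vec n|^2}$ to a static fluctuation of small amplitude and long wavelength, with $\rho$ given by Eq. (1). The formulas above give $\langle f\rangle_q=q^2/3+O(q^3)$ and $\langle G\rangle_q=q^2/5\Delta+O(q^3)$. Restoring units,

$$c^*\langle w\rangle_q=\frac12\rho_{\min}q^2+O(q^3),\qquad 
\rho_{\min}=\frac{\hbar^2c^*}{4m^*}\left(\frac23-\frac{4\epsilon_F}{5\Delta}\right).\tag{17}$$

The all-orders bound thus reproduces the term $-4\epsilon_F/5\Delta$ exactly and retains two thirds of the kinetic term. Since $\rho_{\min}<0$ for $\Delta<\frac65\epsilon_F$, Eq. (10) cannot establish stability below that value.

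The parameters of Ref. [2] are $m^*=0.5m_e$, $J_{pd}=0.15\,{\rm eV\,nm^3}$, $c=1\,{\rm nm^{-3}}$, $S=5/2$, and $c^*=0.1\,{\rm nm^{-3}}$. They give $\Delta=0.375$ eV and $\epsilon_F=0.2494$ eV, so $\Delta/\epsilon_F>\frac32$ by a narrow margin. Equation (2) applies at this and every lower carrier density.

*Comparison to Lieb–Thirring bounds.* With $\mathcal V=\frac\Delta2(1+\vec n\cdot\vec\sigma)-1$, our proof shows that

$$\frac1V\big\langle{\rm Tr}\,(-\nabla^2+\mathcal V)_-\big\rangle_\theta\le\frac1{15\pi^2}\,\overline{{\rm tr}\,\mathcal V_-^{5/2}}\tag{18}$$

for $\Delta\ge\frac32$, with a remainder proportional to $\mathcal D$. This is the three-dimensional Lieb–Thirring inequality for the eigenvalue sum, with the conjectured semiclassical constant, for this class of matrix potentials.

The general inequalities known at present do not imply it. Laptev and Weidl [12] obtained the semiclassical constant for sums of eigenvalues raised to a power $\gamma\ge\frac32$. Here that covers only textures which are constant along one direction. Read and Schulz [13] obtained Eq. (18) with an extra factor $2/\sqrt3$, and a factor below 1.13 has since been reported (see Ref. [14]). Any factor greater than one leaves room for a texture with lower energy density. Peteranderl [14] proved sharp inequalities with two-sided remainders. These require $\gamma$ close to $\frac32$ in three dimensions and reach $\gamma=1$ only in very high dimensions.

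*Quantum spins.* We make the coarse graining explicit by dividing a hard-wall cube of volume $V$ into cubic cells of volume $v$. Cell $I$ carries a quantum spin $\vec S_I$ of length $S_v=cvS$, coupled uniformly to the carriers in that cell. The Hamiltonian $H$ is the sum of Eq. (3) over the $c^*V$ carriers, with $\vec n$ replaced by $\vec S_I/S_v$.

We use the coherent-state identities [15]

$$1=\int d\mu\,|\vec n\rangle\langle\vec n|,\qquad \vec S_I=(S_v+1)\int d\mu\;\vec n_I\,|\vec n\rangle\langle\vec n| .$$

They express $H$ as an average of classical-spin Hamiltonians with splitting $\Delta(1+1/S_v)$, shifted by $-\Delta/2S_v$ per carrier. For $\Delta\ge\frac32$, the lower bound in Eq. (2) then becomes the operator inequality

$$\frac HV\ge E_0-\frac{c^*\Delta}{2S_v}+\frac{c^*}9\left(1-\frac{10}{7\Delta}\right)\hat{\mathcal D},\qquad
\hat{\mathcal D}=\sum_{I\ne J}d_{IJ}\left[1-\frac{\vec S_I\cdot\vec S_J}{(S_v+1)^2}\right]\ge0.\tag{19}$$

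Here $Vd_{IJ}>0$ is the periodized kernel of Eq. (4) integrated over the two cells.

The fully aligned trial state has energy density $E_0+o(1)$ as $V\to\infty$. For cells which hold one carrier on average, $1/2S_v$ equals the small parameter $x=c^*/2cS$ of KLM. In the thermodynamic limit, the quantum ground-state energy density therefore lies between $E_0-xc^*\Delta$ and $E_0$. Every ground state satisfies

$$\langle\hat{\mathcal D}\rangle\le\frac{9x\Delta}{1-10/(7\Delta)}+o(1).\tag{20}$$

At fixed $\Delta/\epsilon_F$, the mean misalignment of spins at any fixed distance thus vanishes linearly in $x$.

Equation (20) establishes short-range order only. We have not proved long-range order for quantum spins or at positive temperature, and the model omits Mn disorder, spin-orbit coupling, and carrier interactions. Whether the ferromagnet remains the classical ground state for $\Delta<\frac32\epsilon_F$ is open.
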